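\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\Sha}{\mathrm{Sha}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title[Twisted central $L$-values in every weight]{Nonvanishing of twisted central $L$-values in every weight for a majority of discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every fundamental discriminant $D$ and every weight $2\ell$ with $(-1)^\ell D>0$, we bound the codimension of the subspace of $S_{2\ell}(1)$ spanned by eigenforms with $L(f,D,\ell)\neq0$. The bound depends on the $2$-adic valuation of a Dirichlet $L$-value. It follows that, for more than half of all $D$, this subspace is the whole space and the $D$-th Shimura lift is an isomorphism in all such weights simultaneously.
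\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a fundamental discriminant, let $\chi_D=\leg{D}{\cdot}$, and put $L_D(s)=\sum\chi_D(n)n^{-s}$. We call an integer $\ell\ge2$ \emph{admissible} if $(-1)^\ell D>0$. Each normalized eigenform $f=\sum a_f(n)q^n\in S_{2\ell}(1)$ corresponds to an eigenform $g=\sum c_g(n)q^n$ in Kohnen's space $S^+_{\ell+1/2}(4)$. The $D$-th Shimura lift $\mathcal S_D$ and the twisted $L$-function $L(f,D,s)$ satisfy \cite{KZ}
\begin{equation}\label{eq:KZ}
\mathcal S_D(g)=c_g(|D|)f,\qquad c_g(|D|)\ne0\iff L(f,D,\ell)\neq0 .
\end{equation}
Write $S^{0,D}_{2\ell}(1)$ for the span of the $f$ with $L(f,D,\ell)\ne0$, and $S^{-,D}_{2\ell}(1)$ for the span of the others.

For odd $D$, Kayath, Lane, Neifeld, Ni and Xue \cite[Theorem 1.2]{KLNNX} proved that $S^{0,D}_{2\ell}(1)$ and the corresponding subspace of $S^+_{\ell+1/2}(4)$ are spanned, respectively, by the traces of Rankin--Cohen brackets
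\[
\mathcal F_{D,k,e}=\mathrm{Tr}^D_1[G_{k,D},G_{k,D}]_{2e},\qquad
\mathcal G_{D,k,e}=\mathrm{Tr}^{4D}_4[G_{k,D}(4z),\theta(|D|z)]_e .
\]
Here $k+2e=\ell$, $k\ge4$, $e>0$, and $G_{k,D}$ is the Eisenstein series of weight $k$ and character $\chi_D$. Their theorem leaves open how large these spans are. The folklore conjecture is that $S^{-,D}_{2\ell}(1)=0$ always. They make the more precise conjecture that, for even $\ell$, the $\mathcal G_{D,k,e}$ with $e\le\lfloor\ell/6\rfloor$ are linearly independent \cite[Conjecture 7.1]{KLNNX}.

Call $D$ \emph{good} if $S^{-,D}_{2\ell}(1)=0$ for every admissible $\ell$. Jin \cite{Jin} proved that $1,5,13,29,-3,-11,-19$ are good. Xue \cite{Xue} proved that $D$ is good when the odd part $n$ of $|D|$ is $1$, a prime $\equiv3,5\pmod 8$, a prime $\equiv7\pmod{16}$, or a product of two primes congruent to $3$ and $5$ modulo $8$. These $D$ have density zero, and Xue shows that they exhaust the underlying criterion modulo $2$. For general $D$ the same paper gives $\dim S^{-,D}_{2\ell}(1)\le\frac98\sqrt{n(2\ell+1)}$.

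Our results involve the following invariant. Throughout, $v$ is the $2$-adic valuation with $v(2)=1$, and $\omega(n)$ is the number of prime factors of $n$.

\begin{definition}\label{def:eta}
Write $|D|=2^sn$ with $n$ odd, and let $r\in\{1,3,5,7\}$ be congruent to $n$ modulo $8$. The \emph{class} of $D$ is the fundamental discriminant $D_0=rD/n$. Let $\nu(n)$ be $\omega(n)$, $\omega(n)-1$, $\omega(n)-1$, $\omega(n)-2$ for $r=1,3,5,7$ respectively. For admissible $\ell$, put
\[
\eta(D,\ell)=v\left(\frac{L_D(1-\ell)}{L_{D_0}(1-\ell)}\right)-\nu(n).
\]
\end{definition}

The sixteen classes record the sign of $D$ and its square class in $\Q_2^\times$. The class $D_0=1$ consists of the positive $D\equiv1\pmod8$.

\begin{theorem}\label{thm:bound}
For every fundamental discriminant $D$ and every admissible $\ell$,
\[
\dim S^{-,D}_{2\ell}(1)\le\max\Big\{0,\frac{\eta(D,\ell)-2}{3}\Big\}.
\]
In particular, if $\eta(D,\ell)\le4$, then $S^{0,D}_{2\ell}(1)=S_{2\ell}(1)$ and $\mathcal S_D:S^+_{\ell+1/2}(4)\to S_{2\ell}(1)$ is an isomorphism. For each $m\ge1$, whether $\eta(D,\ell)\le m$ depends only on $D$ and on $\ell$ modulo $2^m$.
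\end{theorem}

For example, $L_{21}(-1)=-4$ and $L_5(-1)=-2/5$ give $\eta(21,2)=0$, so $21$ is good. Our second theorem shows that this behaviour is typical.

\begin{theorem}\label{thm:density}
Fix a class $D_0\ne1$ and order its members by $|D|$.
\begin{enumerate}
\item The good $D$ have lower density at least $\frac{365}{168}\prod_{i\ge1}(1-2^{-i})>0.627$ in the class.
\item Fix $N\ge1$. The proportion of $D$ in the class with $|D|\le X$ for which $\dim S^{-,D}_{2\ell}(1)\ge N$ is at most $8^{-N}+o(1)$ as $X\to\infty$, uniformly in the admissible integer $\ell$.
\end{enumerate}
Consequently more than $62\%$ of negative fundamental discriminants, more than $41\%$ of positive ones, and more than $52\%$ of all of them are good.
\end{theorem}

For good odd $D$, the spanning sets of \cite{KLNNX} yield bases of the full spaces.

\begin{corollary}\label{cor:basis}
Let $D$ be odd, suppose that $S^{-,D}_{2\ell}(1)=0$, and put $d=\dim S_{2\ell}(1)$. Then any $d$ of the $\mathcal F_{D,k,e}$ form a basis of $S_{2\ell}(1)$, and any $d$ of the $\mathcal G_{D,k,e}$ form a basis of $S^+_{\ell+1/2}(4)$. In particular, \cite[Conjecture 7.1]{KLNNX} holds in all weights for more than $62\%$ of the positive $D\equiv5\pmod8$.
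\end{corollary}

The difficulty is that $c_g(|D|)/c_g(|D_0|)$ is divisible by $2^{\nu(n)}$, so for typical $D$ no congruence to a fixed power of $2$ detects it. We express this ratio as a power series in two Hecke eigenvalues, by summing an eigenfunction on a $2$-adic sphere over the representations of $2n$ as a sum of three squares. Genus theory lets us divide this series by $2^{\nu(n)}$. The eigenforms of a given weight lie on one analytic disc, close to the Eisenstein series, and we count zeros on that disc.

Several ideas are borrowed. Lemma \ref{lem:unique} is Jin's argument \cite{Jin}, based on work of Nicolas and Serre \cite{NS}. Theta series weighted by genus characters appear in \cite{Koh,MRT}, and our induction on $\omega(n)$ is modelled on that of Tian, Yuan and Zhang \cite{TYZ} for congruent numbers. Proposition \ref{prop:sphere} is an explicit analogue of the flatness results of \cite{GN}. The comparison of the Laplacian with Sen weights is an instance of the principle studied in \cite{DPS}. Theorem \ref{thm:density} also relies on theorems of Flach \cite{Flach} and Smith \cite{Smith}.

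Section \ref{sec:main} deduces the results above from three propositions. Sections \ref{sec:theta} and \ref{sec:sphere} construct the theta series and the eigenfunctions. The three propositions are proved in Sections \ref{sec:genus}, \ref{sec:disc} and \ref{sec:sha}. Section \ref{sec:discussion} describes what remains open.

\section{Codimension and bases of the subspaces}\label{sec:main}

Fix an embedding $\overline\Q\subset\overline\Q_2$. For $u\in\Z_2^\times$ put $\langle u\rangle=\chi_{-4}(u)u\in1+4\Z_2$. Let $\B$ be the closed polydisc
\[
\B=\{\lambda=(\lambda_3,\lambda_5):\ v(\lambda_3)\ge2,\ v(\lambda_5-2)\ge2\}.
\]
It is stable under changing the sign of either coordinate. To an eigenform $f\in S_{2\ell}(1)$, and to any $\ell\in\Z_2$, attach the points
\[
\lambda(f)=\big(\langle p\rangle^{1-\ell}a_f(p)\big)_{p=3,5},\qquad
\lambda(\ell)=\big(\langle p\rangle^{1-\ell}+p\langle p\rangle^{\ell-1}\big)_{p=3,5}.
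\]
The second point belongs to the Eisenstein eigenvalues $1+p^{2\ell-1}$. We have $\lambda(1)=(4,6)$ and
\begin{equation}\label{eq:lip}
\lambda(\ell)\equiv\lambda(\ell')\pmod{8(\ell-\ell')}.
\end{equation}
Rustom \cite{Rus} determined the level one eigensystems modulo $128$. His theorem gives $v(a_f(p)-1-p^{2\ell-1})>6$ for every eigenform $f\in S_{2\ell}(1)$ and odd prime $p$. Thus
\begin{equation}\label{eq:rustom}
v(\lambda(f)-\lambda(\ell))>6
\end{equation}
in both coordinates. In particular, all these points lie in $\B$.

\begin{proposition}\label{prop:F}
For each $D$ there is an analytic function $F_D$ on $\B$, defined over $\Q_2$ and bounded by $1$, with the following properties. For every admissible $\ell$ we have $v(F_D(\lambda(\ell)))=\eta(D,\ell)$, and an eigenform $f\in S_{2\ell}(1)$ has $L(f,D,\ell)=0$ if and only if $F_D(\lambda(f))=0$. Moreover, distinct eigenforms of the same weight have distinct points $\lambda(f)$.
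\end{proposition}

\begin{proposition}\label{prop:disc}
For each $\ell\ge2$ there is $h\in(z\Z_2[[z]])^2$, with one coordinate equal to $z$, such that every eigenform $f\in S_{2\ell}(1)$ satisfies $\lambda(f)=\lambda(\ell)+8h(z_f)$ for some $z_f$ with $v(z_f)>3$.
\end{proposition}

\begin{proposition}\label{prop:sha}
Fix a class $D_0\ne1$. To each $D$ in the class with $n>1$ and each admissible $\ell$ one can attach a finite abelian $2$-group $\Sha(D,\ell)$ such that:
\begin{enumerate}
\item $\eta(D,\ell)\le1+v(|\Sha(D,\ell)|)$;
\item up to isomorphism, $\Sha(D,\ell)[4]$ is independent of $\ell$;
\item for fixed $\ell$ and any finite abelian $2$-group $A$, the $D$ with $\Sha(D,\ell)\cong A$ have density $|\mathrm{Aut}A|^{-1}\prod_{i\ge1}(1-2^{-i})$ in the class.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
The function $F_D$ is a power series over $\Z_2$ in the coordinates of $(\lambda-\lambda(\ell))/4$. So \eqref{eq:lip} gives
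\begin{equation}\label{eq:period}
F_D(\lambda(\ell))\equiv F_D(\lambda(\ell'))\pmod{2(\ell-\ell')},
\end{equation}
which proves the last assertion. It also follows that $F(z)=F_D(\lambda(\ell)+8h(z))$ lies in $F(0)+2z\Z_2[[z]]$.

Suppose that $N=\dim S^{-,D}_{2\ell}(1)\ge1$. Then $F$ has $N$ distinct zeros $z_f$, each of valuation greater than $3$. Hence $F/2$ is integral, and it is the product of $\prod(z-z_f)$ and an integral power series. Comparing constant terms gives $\eta(D,\ell)-1>3N$, that is, $\eta(D,\ell)\ge3N+2$. The assertion about $\mathcal S_D$ follows from \eqref{eq:KZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Suppose that $\Sha(D,\ell)\cong(\Z/2)^a$ with $a\le3$ for one admissible $\ell$. By Proposition \ref{prop:sha}(2), the same holds for all admissible $\ell$. Then $\eta(D,\ell)\le4$ for all of them, and $D$ is good. Part (1) follows from Proposition \ref{prop:sha}(3), since
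\[
\sum_{a=0}^3|\mathrm{GL}_a(\F_2)|^{-1}=1+1+\tfrac16+\tfrac1{168}=\tfrac{365}{168}.
\]

If $\dim S^{-,D}_{2\ell}(1)\ge N$, then $\eta(D,\ell)\ge3N+2$. This condition depends only on $\ell$ modulo $2^{3N+1}$, so for (2) it suffices to bound its density for finitely many $\ell$. It implies $|\Sha(D,\ell)|\ge2^{3N+1}$. The densities in Proposition \ref{prop:sha}(3) form the Cohen--Lenstra probability measure \cite{CL}, which gives the groups of order $2^j$ total mass $2^{-j}\prod_{i>j}(1-2^{-i})<2^{-j}$. Summing over $j\ge3N+1$ proves (2).

Finally, the omitted class contains one third of the positive fundamental discriminants and one sixth of all of them.
\end{proof}

Independence of periods by means of Chebyshev systems, which we use next, has been studied by Lam \cite{Lam} and Wang \cite{Wang}. We include the short argument that we need.

\begin{proof}[Proof of Corollary \ref{cor:basis}]
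By \cite[Proposition 5.6]{KLNNX}, $\langle\mathcal F_{D,k,e},f\rangle$ equals $L(f,2\ell-2e-1)L(f,D,\ell)$ times a nonzero constant independent of $f$. Suppose that $\sum c_ff$ is orthogonal to $d$ of the $\mathcal F_{D,k,e}$. Then $F=\sum c_fL(f,D,\ell)f$ satisfies $L(F,\ell+\sigma)=0$ for $d$ distinct $\sigma>0$. We must show that $F=0$, and we may assume that $F$ has real coefficients.

The function $u(t)=\exp(\ell t)F(i\exp t)$ has parity $(-1)^\ell$. By the Mellin transform, it is orthogonal on $(0,\infty)$ to the $d$ functions $\cosh\sigma t$ if $\ell$ is even, and to the $d$ functions $\sinh\sigma t$ if $\ell$ is odd. Write $F=\Delta^dE_4^aE_6^bP(j)$ with $\deg P<d$. On $i(1,\infty)$ the forms $\Delta,E_4,E_6$ do not vanish and $j$ is monotone. So if $F\ne0$, then $u$ has $m<d$ sign changes on $(0,\infty)$.

Choose a nonzero combination $w$ of $m+1$ of our hyperbolic functions that vanishes at these $m$ points. An exponential sum with $2m+2$ terms has at most $2m+1$ real zeros, counted with multiplicity. By parity, $w$ therefore changes sign on $(0,\infty)$ exactly where $u$ does. This contradicts $\int_0^\infty uw\,dt=0$.

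The statement for $\mathcal G_{D,k,e}$ follows because $\mathcal S_D(\mathcal G_{D,k,e})$ is a nonzero multiple of $\mathcal F_{D,k,e}$ \cite[Theorem 1.1]{KLNNX}.
\end{proof}

\section{Theta series}\label{sec:theta}

We first normalize Fourier coefficients so that the Hecke operators do not depend on the weight. For $\ell\ge1$ and $\psi\in\{1,\chi_8\}$, let $\rho(u)=\langle u\rangle^{\ell-1}\psi(u)\chi_8(u)$. This is an even character of $\Z_2^\times$. Below, $E$ is a sufficiently large finite extension of $\Q_2$, with residue field $\F$.

\begin{definition}
Let $r\in\{1,3,5,7\}$. A bounded sequence $b=(b(n))$ in $E$, indexed by the positive $n\equiv r\pmod 8$, has \emph{type} $(\ell,\psi)$ if $\sum\rho(\sqrt{n/r})\,b(n)q^n$ is a uniform limit of forms in $\bigcup_mM_{\ell+1/2}(2^m,\psi)$ with coefficients in $E\cap\overline\Q$.
\end{definition}

For odd $p$, the operator $T(p^2)$ on this series corresponds to $\rho(p)t_p$, where
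\[
(t_pb)(n)=b(p^2n)+\leg{-2n}{p}b(n)+p\,b(n/p^2).
\]

\begin{lemma}\label{lem:unique}
Let $b\neq0$ have type $(\ell,\psi)$, and suppose that $t_pb=\lambda_pb$ with $v(\lambda_p)>0$ for $p=3,5$. Then $b(r)\ne0$, and $b(r)^{-1}\sum b(n)q^n$ is integral with reduction $\Delta^r$. In particular, $b$ is determined by $r$, its type, $\lambda$ and $b(r)$.
\end{lemma}

\begin{proof}
Scale $b$ so that it is integral and $\sum b(n)q^n$ has nonzero reduction $\bar b$. Multiply an approximating form by powers of $\theta(z)$ and $\theta(2z)$, which are $1$ modulo $2$. This shows that $\bar b$ is the reduction of a form of even weight and trivial character on some $\Gamma_0(2^m)$. Such forms are $2$-adic modular forms of level one \cite[Th\'eor\`eme 5.4]{Serre}, so $\bar b\in\F[\Delta]$. Since $\Delta\equiv\sum_{k>0\text{ odd}}q^{k^2}$, only powers $\Delta^i$ with $i\equiv r\pmod 8$ occur.

Modulo $2$, the operator $t_p$ is the square of the usual Hecke operator of integral weight. By \cite[Th\'eor\`eme 6.1]{NS}, the span of the odd powers of $\Delta$ has a basis $m(a,a')$, $a,a'\geq0$, on which the usual operators at $3$ and $5$ lower $a$ and $a'$ respectively. The elements with $a,a'\le1$ are $\Delta,\Delta^3,\Delta^5,\Delta^7$. Hence $\bar b$ is a multiple of $\Delta^r$.
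\end{proof}

Identify $\Q^3$ with the pure Hamilton quaternions, and let $N$ be the reduced norm. Nonzero quaternions act on $\Q^3$ by conjugation, and we write this action as $x\mapsto\alpha x$. The group $G=\mathrm{SO}_3(\Q_2)=\mathrm{SO}_3(\Z_2)$ is the group of nonzero quaternions over $\Q_2$ modulo scalars. Put
\[
S_r=\{x\in\Z_2^3:|x|^2=2r\},\qquad X_r=\{x\in\Z_2^3:|x|^2\equiv2r\bmod16\}=(1+4\Z_2)\times S_r.
\]
We extend functions from $S_r$ to $X_r$ by making them invariant under $1+4\Z_2$. For odd $p$, define the commuting Hecke operators
\[
(T_p\phi)(x)=\frac1{24}\sum_{N\alpha=p}\phi(\alpha x),
\]
where $\alpha$ runs over Hurwitz quaternions. If $\phi$ is invariant under the Hurwitz units, this is a sum over $p+1$ cosets.

For each odd $p$, identify $\Z_p^3$ with the binary quadratic forms $[a,b,c]$, so that $b^2-4ac=-4|x|^2$. Put $\gamma_p(x)=\leg ap$ if $x$ reduces modulo $p$ to $a$ times the square of a nonzero linear form, and $\gamma_p(x)=0$ otherwise. Then $\gamma_p(kx)=\leg{\det k}{p}\gamma_p(x)$ for $k\in\mathrm{GL}_2(\Z_p)$. For odd squarefree $d>0$, put $\gamma_d=\prod_{p\mid d}\gamma_p$ on $\Z^3$ and $\gamma_d=0$ on $\Q^3\smallsetminus\Z^3$. Also put $\epsilon_d=\chi_{-4}^{(d-1)/2}$ and $d^*=\epsilon_d(-1)d$.

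\begin{lemma}\label{lem:theta}
Let $\phi:X_r\to E$ be continuous, with $\phi(ux)=\epsilon_d(u)\phi(x)$ for $u\in\Z_2^\times$. The sequence
\[
\Theta_d(\phi)(n)=\sum_{x\in\Z^3,\ |x|^2=2dn}\gamma_d(x)\phi(x)\qquad(n\equiv dr\bmod 8)
\]
has every type $(\ell,\psi)$, and $t_p\Theta_d(\phi)=\epsilon_d(p)\Theta_d(T_p\phi)$ for all odd primes $p$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive cube root of unity. The polynomial $P(x)=(x_1+\zeta x_2+\zeta^2x_3)^{\ell-1}$ is harmonic. It takes unit values on $X_r$, because exactly two coordinates of each $x\in X_r$ are odd. So the series in the definition of type can be written as
\[
\sum_x\gamma_d(x)\phi_1(x)P(x)q^{|x|^2/2d},
\]
where $\phi_1$ is continuous, is supported on $X_r$, and satisfies $\phi_1(ux)=\psi\chi_8(u)\phi_1(x)$ for $u\equiv1\pmod4$. By uniform approximation, we may assume that $\phi_1$ is locally constant with algebraic values.

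By \cite[Proposition 2.1]{Shi}, the series is then a modular form of weight $\ell+1/2$ on some $\Gamma_0(2^md^2)$. Its character at $u\equiv1\pmod4$ is $\leg{2d}{u}\leg ud\psi\chi_8(u)=\psi(u)$. It remains to remove the primes $p\mid d$ from the level. The group $\mathrm{SL}_2(\Z_p)$ acts on the series through the Weil representation of $\mathrm{SL}_2(\F_p)$ on functions on $\F_p^3$, applied to $\gamma_p$. This representation commutes with $\mathrm{PGL}_2(\F_p)$. Any function transforming by $\leg{\det}{p}$ is supported on the single orbit of nonzero isotropic vectors, since the stabilizer of any other vector contains an element of nonsquare determinant. Hence the line spanned by $\gamma_p$ is stable under $\mathrm{SL}_2(\F_p)$. The upper unipotent subgroup fixes $\gamma_p$ because of its support, and its conjugates generate $\mathrm{SL}_2(\F_p)$. So $\gamma_p$ is invariant, as required.

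For the Hecke relation it suffices to prove, for $w\in p^{-1}\Z^3$ with $|w|^2\in d\Z$, that
\begin{equation}\label{eq:eichler}
\sum_\alpha\gamma_d(\alpha w)=\gamma_d(pw)+\leg{-|w|^2/d^*}{p}\gamma_d(w)+p\,\gamma_d(w/p),
\end{equation}
where $\alpha$ runs over the $p+1$ cosets. Indeed, one then multiplies by $\phi(w)$ and sums over $|w|^2=2dn$.

For $p'\neq p$ we have $\gamma_{p'}(\alpha w)=\gamma_{p'}(p^{\pm1}w)=\leg p{p'}\gamma_{p'}(w)$. At $p$, the $\alpha w$ are the forms $[a/p,b,pc]$, where $[a,b,c]$ is $w$ written in a basis of determinant one whose first vector runs over $\mathbb P^1(\F_p)$. The number of integral ones is $1$, $1+\leg{-|w|^2}{p}$ or $p+1$, according as $w$ is nonintegral, primitive or divisible by $p$. This proves \eqref{eq:eichler} for $p\nmid d$, since $\leg pd=\leg{d^*}p$.

Now let $d=pd'$. If $w$ is nonintegral, it is equivalent to $[a/p,0,p^2c]$ with $a$ a unit. Its integral neighbour $[a,0,pc]$ has the same value of $\gamma_d$ as $pw$. If $w$ is primitive, it is equivalent to $[a,0,pc]$ with $a$ a unit. Passing to the neighbour $[pa,0,c]$ multiplies $\gamma_d$ by $\leg{ac}p\leg p{d'}=\leg{-pac/d^*}{p}$. If $w=pw'$, then $\sum_\alpha\gamma_p(\alpha w)=\sum_{y\in\mathbb P^1(\F_p)}\leg{w'(y)}p=p\gamma_p(w')$. Each case agrees with \eqref{eq:eichler}.
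\end{proof}

\section{Eigenfunctions on spheres}\label{sec:sphere}

In this section $r\in\{3,5,7\}$. Let $\Gamma=\mathrm{SO}_3(\Z)$, of order $24$, and put $\Gamma_3=\Gamma_5=\Gamma$ and $\Gamma_7=\pm\Gamma$. The group $\Gamma_r$ acts freely on $X_r$. Indeed, the rotation axes of $\Gamma$ have norms $1,2,3$ up to squares, and the norm forms $a^2+b^2$ and $2a^2+b^2$ of the reflecting planes do not represent $14$ modulo $16$. The integral points of $S_r$ form a single $\Gamma_r$-orbit, that of
\[
o_3=(2,1,1),\qquad o_5=(0,1,3),\qquad o_7=(2,1,3).
\]

For $x\in\Z_2^3$, let $u_x\in G$ be the class of the quaternion $1+2x$. As a rotation, $u_x\equiv1\pmod4$. We have
\begin{equation}\label{eq:law}
u_xu_y=u_{(x+y+2x\times y)/(1-4x\cdot y)} .
\end{equation}
Thus the $u_x$ form a normal uniform pro-$2$ subgroup $U$ of $G$, with $U/U^2=\F_2^3$. It is the image of the unit group of $\Z_2+2\Z_2^3$, which has index $24$ in that of the maximal order. So $[G:U]=48$.

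Let $R=\Z_2[[\lambda_3,\lambda_5]]$, with maximal ideal $\mathfrak m$.

\begin{proposition}\label{prop:sphere}
There is a continuous $\Gamma_r$-invariant function $\Phi:S_r\to R$ with $\Phi(o_r)=1$ and $T_p\Phi=\lambda_p\Phi$ for $p=3,5$. For $r=7$ it has two further properties.
\begin{enumerate}
\item Every continuous $\Gamma_7$-invariant eigenfunction $S_7\to E$ of $(T_3,T_5)$ with eigenvalue $\lambda\in\B$ is a multiple of the specialization of $\Phi$ at $\lambda$.
\item Let $u\in U$ and $\mu\in\B\cap\Z_2^2$. In the expansion of $\big((u+u^{-1}-2)^m\Phi\big)(o_7)\in R$ at $\mu$, the coefficients of degree $i$ have valuation at least $\max\{0,2m-2-2i\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C=\Q_2(o_r)^\times/\Q_2^\times$ be the stabilizer of $o_r$, so that $S_r=G/C$. The subgroup $C_1=C\cap U$ is topologically generated by $u_{o_r}$ and has index $4$ in $C$. Let $M$ be the module of $\Z_2$-valued measures on $Y=\Gamma\backslash G/C_1$. We first show that $M$ is free of rank $8$ over $R$, with $\lambda_p$ acting as $T_p$.

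Let $\sigma\in G$ be the class of $\mathbf i+\mathbf j+\mathbf k$. This involution is congruent to $1$ modulo $2$, and is not congruent to an element of $\Gamma$ modulo $4$. Hence $G=\Gamma U\sqcup\Gamma\sigma U$, and
\[
M=\big(\Lambda/\Lambda(u_{o_r}-1)\big)^2,\qquad\Lambda=\Z_2[[U]].
\]
Filter $\Lambda$ and $M$ by the powers of the maximal ideal $\mathfrak n$ of $\Lambda$. Since $U$ is uniform and its commutators are fourth powers, $\mathrm{gr}\,\Lambda$ is a polynomial ring $\F_2[\varepsilon,A,B,H]$ \cite[\S7.4]{DDMS}. Here $\varepsilon$ is the symbol of $2$, and $A,B,H$ are the symbols of $u_x-1$ for $x=(0,1,1),(1,0,1),(1,1,1)$. Conjugation by $\sigma$ is trivial on $\mathrm{gr}\,\Lambda$. As $o_r\equiv(0,1,1)\pmod2$, we get $\mathrm{gr}\,M=\F_2[\varepsilon,B,H]^2$.

The cosets for $T_5$ are represented by $1\pm2\mathbf i$, $1\pm2\mathbf j$, $1\pm2\mathbf k$, and those for $T_3$ by $\mathbf i\pm\mathbf j\pm\mathbf k$. Multiplying the latter by $\sigma$ on the left leads to the elements
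\[
s_5=\sum_{x=\mathbf i,\mathbf j,\mathbf k}(u_x+u_x^{-1}),\qquad
s_3=1+u_{\mathbf j-\mathbf k}+u_{\mathbf k-\mathbf i}+u_{\mathbf i-\mathbf j}
\]
of $\Lambda$. The operator $T_p$ multiplies the two summands of $M$ on the left by $s_p$ and $\sigma s_p\sigma$, and $T_3$ also interchanges them. Both $s_5-6$ and $s_3$ lie in $\mathfrak n^2$, and the symbol of $s_5-6$ is $H^2$. By \eqref{eq:law},
\[
u_{\mathbf j-\mathbf k}\,u_{\mathbf k-\mathbf i}\,u_{\mathbf i-\mathbf j}\equiv u_{(1,1,1)}^2\pmod{U^4}.
\]
So modulo $\varepsilon$, the symbol of $s_3$ is the quadratic part of
\[
1+(1+A)+(1+B)+(1+H^2)(1+A)^{-1}(1+B)^{-1},
\]
namely $A^2+AB+B^2+H^2$.

Fix $\mu\in\B\cap\Z_2^2$. The operators $T_p-\mu_p$ raise the filtration by $2$. On $\mathrm{gr}\,M/\varepsilon=\F_2[B,H]^2$, their symbols are $H^2$ and the product of $B^2+H^2$ with the interchange. Together with $\varepsilon$ they form a regular sequence on $\mathrm{gr}\,M$, whose quotient has dimension $8$ and lies in degrees at most $2$. Filter $R$ by giving $2$ degree $1$ and $\lambda_p-\mu_p$ degree $2$. By completeness, $M$ is a filtered free $R$-module on $8$ generators of degrees at most $2$.

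For $r=3,5$ let $W=C/C_1$. For $r=7$ let $W=C'/C_1$, where $C'$ is the stabilizer of $\{\pm o_7\}$. Then $W$ is a $2$-group acting freely on the right of $Y$, with quotient $\Gamma_r\backslash S_r$. So $M/2M$ is free over $\F_2[W]$. The Koszul complex of $(\lambda_3,\lambda_5)$ on $M/2M$ is thus a free resolution of $M/\mathfrak mM$ of finite length. Since $\F_2[W]$ is local and self-injective, $M/\mathfrak mM$ is free over it.

Let $\delta\in M$ be the point mass at the identity. Total mass modulo $2$ is a $W$-invariant functional on $M/\mathfrak mM$ that is nonzero on $\delta$. Hence $\delta$ belongs to an $\F_2[W]$-basis, and $\sum_w\delta w\notin\mathfrak mM$. Choose an $R$-linear map $\pi:M\to R$ with $\pi(\sum_w\delta w)=1$. Evaluating $\xi\mapsto\pi(\sum_w\xi w)$ on point masses defines the required function $\Phi$.

Property (2) holds because $(u+u^{-1}-2)^m\in\mathfrak n^{2m}$, and an $R$-linear map $M\to R$ lowers the filtration by at most $2$. For (1), note that $|W|=8$ when $r=7$. So $\delta$ generates $M$ over $R[W]$, and an eigenfunction is determined by its value at $o_7$.
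\end{proof}

\section{Genus theory}\label{sec:genus}

Write $\lambda'=(\lambda_3,-\lambda_5)$, and let $r_3(m)$ count the representations of $m$ as a sum of three squares.

\begin{lemma}\label{lem:L}
There are $\cL_n\in R[1/2]$, indexed by odd $n>0$, with the following properties.
\begin{enumerate}
\item For $r\in\{1,3,5,7\}$ and $\lambda\in\B$, every sequence $b$ as in Lemma \ref{lem:unique} satisfies $b(n)=b(r)\cL_n(\lambda)$. The values $\cL_n(\lambda)$ are integral, and $\cL_p(\lambda)$ is a unit for primes $p\equiv3,5\pmod8$.
\item Let $n=md$ be squarefree, with $m\equiv r\in\{3,5,7\}$ and $d\equiv1\pmod8$. Then on $\B$,
\[
\sum_{x\in\Gamma_r\backslash\Z^3,\ |x|^2=2n}\gamma_d(x)\Phi(x)=\pm\cL_m(\lambda)\cL_d(\lambda').
\]
\item $\cL_n(4,6)=r_3(2n)/r_3(2r)$ for $n\equiv r\pmod 8$, and $\cL_d(4,-6)=0$ for squarefree $d\equiv1\pmod 8$ with $d>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
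Let $r\ne1$, and let $\Phi^+$ be the even part of $\Phi$. For $n\equiv r\pmod 8$, put $\cL_n=|\Gamma_r|^{-1}\Theta_1(\Phi^+)(n)$. Then $\cL_r=1$, and by Lemma \ref{lem:theta} this sequence has every type and has eigenvalue $\lambda$.

Define $\gamma_2$ on $S_r$ by the Hilbert symbol $\gamma_2(\beta o_r)=(-2r,N\beta)_2$. This is well defined, as the symbol is trivial on $C$. If $\beta$ is pure and orthogonal to $o_r$, then $(-2r,-N\beta)_2=-1$, because the quaternions are ramified at $2$. It follows that $\gamma_2(-x)=\epsilon_r(-1)\gamma_2(x)$. So Lemma \ref{lem:theta} applies to $\Theta_m(\gamma_2\Phi^+)$ for squarefree $m\equiv r\pmod 8$. This sequence is indexed by integers $\equiv1\pmod8$. Its eigenvalue is $\lambda'$, since $\epsilon_r(p)(-2r,p)_2=\chi_{-8}(p)$.

For squarefree $n\equiv r\pmod 8$, the sign $\gamma_2(x)\gamma_n(x)$ is constant on the $x\in\Z^3$ with $|x|^2=2n$. To see this, write two such vectors as $x$ and $\beta x$ with $\beta$ a rational quaternion. At each odd prime they are also conjugate by a local unit. Hence $(-2n,N\beta)_p$ equals $\gamma_p(\beta x)/\gamma_p(x)$ for $p\mid2n$, and equals $1$ at all other places. Hilbert reciprocity proves the claim.

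In particular, $\Theta_m(\gamma_2\Phi^+)(1)=\pm|\Gamma_r|\cL_m$. Taking $m=r=3$ and dividing by $\pm24$ gives a sequence of every type with eigenvalue $\lambda'$ and first term $1$. We define $\cL_d(\lambda')$ to be its $d$-th term.

Now (1) follows from Lemma \ref{lem:unique}. For the last assertion of (1), use $\Delta^3\equiv\Delta(z)\Delta(2z)$ and $\Delta^5\equiv\Delta(z)\Delta(4z)$, together with the unique representation of $p$ as $a^2+2b^2$ or $a^2+4b^2$ with $a,b$ positive and odd.

For (2), note that $\gamma_d$ is invariant under $\pm\Gamma$, because $\leg{-1}d=\leg2d=1$. By the claim, the sum equals $\pm|\Gamma_r|^{-1}\Theta_m(\gamma_2\Phi^+)(d)$, which is $\pm\cL_m(\lambda)\cL_d(\lambda')$ by (1).

For (3), apply (1) to $\Theta_1(1)$ and to the coefficients of $\sum_{k>0}\chi_{-8}(k)kq^{k^2}$. The latter have type $(1,\chi_8)$ and eigenvalue $(4,-6)$.
\end{proof}

\begin{lemma}\label{lem:div}
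For odd squarefree $n$ and $\lambda\in\B$, we have $v(\cL_n(\lambda))\ge\nu(n)$.
\end{lemma}

\begin{proof}
Let $n\equiv r\in\{3,5,7\}$ and $t=\omega(n)$. The divisors $d\equiv1\pmod8$ of $n$ form a group $\mathcal D$ under multiplication modulo squares, of order at least $2^{t-2}$. Let $P_d\in R$ be the sum in Lemma \ref{lem:L}(2), so that $P_1=\cL_n$. For each $x$, the map $d\mapsto\gamma_d(x)$ is a character of $\mathcal D$. Hence $\sum_d\chi(d)P_d\in|\mathcal D|R$ for every character $\chi$ of $\mathcal D$. Now $\lambda\equiv(4,6)\pmod4$, and $P_d(4,6)=0$ for $d>1$. Therefore
\begin{equation}\label{eq:genus}
\sum_{d\in\mathcal D}\chi(d)P_d(\lambda)\equiv\cL_n(4,6)\pmod{2^t}.
\end{equation}

Fix $\lambda$. We prove the following two statements, for squarefree indices, by induction on $t$:
\begin{itemize}
\item[(a)] $v(\cL_d(\lambda'))\ge t-1$ if $d\equiv1\pmod 8$ and $\omega(d)=t-1$;
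\item[(b)] $v(\cL_n(\lambda))\ge t-1$ if $n\equiv3,5\pmod 8$ and $\omega(n)=t$.
\end{itemize}
For $t=1$ they hold by integrality. Let $t\ge2$, and let $n\equiv r\in\{3,5\}$ have $t$ prime factors. All congruences below are modulo $2^{t-1}$.

By induction and Lemma \ref{lem:L}(2), $P_d(\lambda)\equiv0$ whenever $1\le\omega(d)\le t-2$. For $p\mid n$, put $y_p=P_{n/p}(\lambda)$ if $n/p\in\mathcal D$, and $y_p=0$ otherwise. Take \eqref{eq:genus} for the trivial character and for the character that is $-1$ exactly on the multiples of $p$. Subtracting and dividing by $2$ gives $\sum_{p'\ne p}y_{p'}\equiv0$. So the $y_p$ are all congruent to one another.

Given $d$ as in (a), choose a prime $p\mid d$, and then choose $r\in\{3,5\}$ different from $p$ modulo $8$. Take a prime $p'\nmid d$ that is $r$ modulo $8$, and apply the above to $n=p'd$. We obtain
\[
\pm\cL_{p'}(\lambda)\cL_d(\lambda')=y_{p'}\equiv y_p=0 .
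\]
Since $\cL_{p'}(\lambda)$ is a unit, (a) follows.

For any $n$ as in (b), we now know that $P_d(\lambda)\equiv0$ for all $d>1$. So \eqref{eq:genus} and Gauss's class number formula give $\cL_n(\lambda)\equiv r_3(2n)/24=h(-8n)/2$. By genus theory $2^t\mid h(-8n)$, which proves (b).

As $\lambda\mapsto\lambda'$ preserves $\B$, this settles $r=1,3,5$. For $r=7$, use $\sum_dP_d\in|\mathcal D|R$. By (a) and induction on $t$, the terms with $d>1$ have valuation at least $t-2$ at $\lambda$. Hence so does $P_1=\cL_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:F}]
In the notation of Definition \ref{def:eta}, put
\[
F_D(\lambda)=2^{-\nu(n)}\cL_n(\pm\lambda),
\]
with the sign $+$ if $s=3$ and $-$ otherwise. It is bounded by $1$ on $\B$ by Lemma \ref{lem:div}.

Let $g$ correspond to $f$ and have algebraic coefficients. The series $\sum_{m\equiv r\,(8)}c_g(2^sm)q^m$ is a form of $2$-power level and character $\psi=\chi_8^s$, with $T(p^2)$-eigenvalue $a_f(p)$ for all odd $p$. It is nonzero by \eqref{eq:KZ}, because some discriminant in the class of $D$ gives a nonzero central value \cite[Theorem B]{FH}; see also \cite[Lemmas 3.3 and 3.4]{Xue}. The associated sequence of type $(\ell,\psi)$ has eigenvalue $\pm\lambda(f)$, with the same sign as above. By Lemmas \ref{lem:unique} and \ref{lem:L}, $c_g(|D_0|)\ne0$ and
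\[
c_g(|D|)/c_g(|D_0|)=\rho(\sqrt{n/r})\,2^{\nu(n)}F_D(\lambda(f)).
\]
With \eqref{eq:KZ}, this gives the vanishing criterion. Lemma \ref{lem:unique} also shows that, in a given weight, $\lambda(f)$ determines $a_f(p)$ for all odd $p$, and hence determines $f$.

The same computation applies to Cohen's Eisenstein series of weight $\ell+1/2$ \cite{Coh}. Its $|D|$-th coefficient is $L_D(1-\ell)$ and its eigenvalues are $1+p^{2\ell-1}$. This gives $v(F_D(\lambda(\ell)))=\eta(D,\ell)$.
\end{proof}

\section{Eigenforms of a fixed weight}\label{sec:disc}

We now take $r=7$ and show that the weight of an eigenform can be read from an analytic function on $\B$.

\begin{lemma}\label{lem:kappa}
There is an analytic function $\kappa$ on $\B$, defined over $\Q_2$, such that:
\begin{enumerate}
\item at any $\mu\in\B\cap\Z_2^2$, its Taylor coefficients of degree $i\ge2$ have valuation at least $-3i$;
\item $\kappa(\lambda(\ell))=\kappa(\lambda(f))=\ell(1-\ell)$ for all $\ell\ge2$ and all eigenforms $f\in S_{2\ell}(1)$.
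\end{enumerate}
\end{lemma}

\begin{proof}
For $x=\mathbf i,\mathbf j,\mathbf k$ we have $u_x=\exp(\vartheta J_x)$, where $J_x$ is the infinitesimal rotation about $x$ and $\vartheta=2\arctan 2\in4\Z_2^\times$. Recall the formal identity
\[
(\log u)^2=\sum_{m\ge1}c_m(u+u^{-1}-2)^m,\qquad c_m=\frac{2(-1)^{m-1}}{m^2\binom{2m}m},
\]
and note that $v(c_m)\ge-2\lfloor\log_2m\rfloor$. Define
\[
\kappa=\vartheta^{-2}\sum_{x=\mathbf i,\mathbf j,\mathbf k}\ \sum_{m\ge1}c_m\big((u_x+u_x^{-1}-2)^m\Phi\big)(o_7).
\]
By Proposition \ref{prop:sphere}(2), this converges on $\B$, and its coefficients of degree $i$ have valuation at least $-4-2\lfloor\log_2(i+1)\rfloor$. This proves (1).

For even $j>0$, the $\Gamma_7$-invariant harmonic polynomials of degree $j$ have a basis of Hecke eigenfunctions, whose size tends to infinity with $j$. Their eigenvalues lie in $\B$, because $U$ acts trivially on polynomials modulo $4$. Call these eigenvalues the \emph{harmonic points}. By Proposition \ref{prop:sphere}(1), they are distinct, and $\Phi$ specializes at each to the corresponding polynomial. Since $\sum J_x^2$ is the spherical Laplacian, $\kappa=-j(j+1)$ at a harmonic point of degree $j$.

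The harmonic points are Zariski dense in $\B$. Indeed, a proper analytic subset of $\B$ has finitely many components, each of dimension at most one. On each of them $\kappa$ is either constant or has fibres of bounded size.

By Proposition \ref{prop:sphere}(1), $T_p\Phi=\tau_p\Phi$ with $\tau_p\in R$ for every odd $p$. At a harmonic point of degree $j$, the Eichler--Jacquet--Langlands correspondence gives $\tau_p=p^{-j}a_F(p)$ for a newform $F$ of weight $2j+2$ and level $2$. These are the Frobenius traces of a Galois representation with Hodge--Tate weights $-j$ and $j+1$. By density, compactness of $R$ and Chebotarev's theorem, there is a continuous two-dimensional pseudocharacter $\mathrm{Gal}(\overline\Q/\Q)\to R$ sending $\mathrm{Frob}_p$ to $\tau_p$.

After a finite cover of $\B$ and a blow-up, this pseudocharacter is the trace of a family of representations, and the preimage of the harmonic points is still dense \cite[Lemma 7.8.11]{BC}. The Sen polynomial of a family is analytic \cite{Sen}. It equals $X^2-X+\kappa$ at the harmonic points, and therefore everywhere.

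Finally, apply the proof of Proposition \ref{prop:F} with $D_0=(-1)^\ell56$. Together with Lemma \ref{lem:theta}, it shows that $\tau_p(\lambda(f))=\langle p\rangle^{1-\ell}a_f(p)$ for all odd $p$, and likewise for the Eisenstein series. The representations at $\lambda(f)$ and $\lambda(\ell)$ thus have Hodge--Tate weights $1-\ell$ and $\ell$. This proves (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:disc}]
By continuity, $\kappa(\lambda(\ell))=\ell(1-\ell)$ for all $\ell\in\Z_2$. The derivative $1-2\ell$ of the right side is a unit, while the derivative of $\lambda(\ell)$ is divisible by $8$ by \eqref{eq:lip}. So some partial derivative of $\kappa$ at $\lambda(\ell)$ has valuation at most $-3$. By Lemma \ref{lem:kappa}(1),
\[
\kappa\big(\lambda(\ell)+8(y,z)\big)-\ell(1-\ell)=ay+bz+K(y,z),
\]
where $\min\{v(a),v(b)\}\le0$ and $K\in(y,z)^2\Z_2[[y,z]]$.

Interchanging the coordinates if necessary, suppose that $v(a)\le v(b)$. After division by $a$, the series is integral and the coefficient of $y$ is $1$. By Weierstrass preparation, its zero set in the open unit polydisc is the graph $y=h_1(z)$ of some $h_1\in z\Z_2[[z]]$. By Lemma \ref{lem:kappa}(2) and \eqref{eq:rustom}, each point $(\lambda(f)-\lambda(\ell))/8$ lies on this graph and has coordinates of valuation greater than $3$.
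\end{proof}

\section{Tate--Shafarevich groups}\label{sec:sha}

Let $A_\ell=(\Q_2/\Z_2)(1-\ell)$ and $A=A_\ell\otimes\chi_D$. The dual module is $A^\vee=(\Q_2/\Z_2)(\ell)\otimes\chi_D$. Define
\[
\Sha(D,\ell)=\ker\Big(H^1(\Q,A)\to\prod_wH^1(\Q_w,A)\Big),
\]
where $w$ runs over all places. For admissible $\ell$, every $H^0(\Q_w,A)$ is a nonzero finite cyclic group. The Bloch--Kato local conditions for $A$ are all zero, so $\Sha(D,\ell)$ is the Tate--Shafarevich group of the motive $\chi_D(1-\ell)$.

\begin{proof}[Proof of Proposition \ref{prop:sha}]
(1) The Tamagawa number conjecture holds for Dirichlet motives, including at the prime $2$, by Flach \cite{Flach}. For $\chi_D(1-\ell)$ there is no period or regulator. In the formulation of \cite[II.5.3 and III.4]{FPR}, the theorem says that $\Sha(D,\ell)$ is finite and
\[
v(L_D(1-\ell))=v\left(\frac{|\Sha(D,\ell)|\prod_w\mathrm{Tam}_w}{|H^0(\Q,A)|\,|H^0(\Q,A^\vee)|}\right).
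\]
At an odd prime $w$, the factor $\mathrm{Tam}_w$ is $2$ if $w\mid n$ and is $1$ otherwise. The factors at $2$ and $\infty$ depend only on the local representations, and so only on $D_0$ and $\ell$. Since $n>1$, both groups in the denominator have order $2$. Hence
\[
\eta(D,\ell)=v(|\Sha(D,\ell)|)+c(D_0,\ell)
\]
for some constant $c(D_0,\ell)$. To prove $c(D_0,\ell)\le1$, it suffices to find one $D$ in the class with $n>1$ and $\eta(D,\ell)\le1$.

If $r\ne1$, take $D=D_0$, for which $\eta=-\nu(r)\le1$. If $r=1$, take $n=105$. For $D_0=\pm8$, Lemma \ref{lem:L}(3) gives $F_D(\lambda(1))=r_3(210)/(8r_3(2))=1$. For $D_0=-4$, apply Lemma \ref{lem:L}(1) to the coefficients of $\theta^3$, which give a sequence of type $(1,1)$ with eigenvalue $(-4,-6)$. We find $F_D(\lambda(1))=\pm r_3(105)/(8r_3(1))=\pm2$. In both cases \eqref{eq:period} gives $\eta(D,\ell)\le1$, since $\ell$ is odd in the second case.

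(2) The module $A[8]$ is the same for all admissible $\ell$. For $K=\Q$ or $\Q_w$, let $I_K$ be the kernel of $H^1(K,A[4])\to H^1(K,A)$. Then
\[
\Sha(D,\ell)[4]=\{c\in H^1(\Q,A[4]):c_w\in I_{\Q_w}\text{ for all }w\}/I_\Q .
\]
So it suffices to show that each $I_K$ is independent of $\ell$. It is the image of $H^0(K,A)$ under the connecting map.

If $H^0(K,A)=A[2]$, this image is determined by $A[8]$. This covers $K=\Q$, $K=\mathbb R$ and the primes dividing $n$. At the other odd primes, $I_K$ is the group of unramified classes. There remains the case where $K=\Q_2$ and $A[4]$ is a trivial module. Then the Galois group acts on $A$ by a character $\xi$ factoring through the cyclotomic $\Z_2$-extension, with image $1+2^t\Z_2$ for some $t\ge2$. The group $I_K$ is generated by $(\xi-1)/2^t$ modulo $4$. It therefore consists of all $\Z/4$-valued characters of that extension, whatever $\ell$ is.

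(3) We apply Smith's theorem \cite[Theorem 2.14]{Smith} to the quadratic twists of $A_\ell$, with zero local conditions at $2$ and $\infty$. The Selmer group of the twist by $\chi_D$ is $\Sha(D,\ell)$. Fixing the local twists at $2$ and $\infty$ amounts to fixing $D_0$, and Smith's height is $n$.

In the non-self-dual case \cite[Case 2.12]{Smith} with parameter $u=0$, the theorem says that the $2^i$-ranks take given values $a_1\ge a_2\ge\cdots$ with density
\[
P(a_1\mid\infty)\prod_{i\geq1}P(a_{i+1}\mid a_i)
\]
among the favored twists. Here $P(a\mid b)$ is the probability that a random $b\times b$ matrix over $\F_2$ has corank $a$, and $P(a\mid\infty)$ is its limit in $b$. This is the Cohen--Lenstra law asserted in (3).

It remains to check the hypotheses. Since $A_\ell[2]=\F_2$, every twist is favored, $A_\ell$ is uncofavored, and $A_\ell[2]$ has no nontrivial automorphism. Neither $A_\ell$ nor its dual has a nonzero universal Selmer element, since such an element would be a quadratic character trivial on every procyclic subgroup. There is no self-dual structure, because the characters by which the Galois group acts on the $4$-torsion of $A_\ell$ and of its dual differ by $\chi_{-4}$. Finally,
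\[
u=\sum_{w=2,\infty}\big(\dim H^0(\Q_w,A)/2-\dim H^0(\Q_w,A[2])\big)=0,
\]
since both groups $H^0(\Q_w,A)$ are finite.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have not proved the full conjecture that every $D$ is good, nor that the good $D$ have density one. Already for $\ell=6$, the conjecture asserts that the cusp form of weight $13/2$ has no vanishing coefficient at a positive fundamental discriminant. This is a question of Lehmer type.

The limitation of our method comes from the zeros of $\ell\mapsto F_D(\lambda(\ell))$ in $\Z_2$. Up to normalization, this function is a quotient of two Kubota--Leopoldt $L$-functions, and it has finitely many such zeros. For $\ell$ outside any fixed neighbourhood of them, Theorem \ref{thm:bound} bounds $\dim S^{-,D}_{2\ell}(1)$ independently of $\ell$. For $\ell$ extremely close to one of them, Xue's bound can be the better one.

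Each such zero lies on a curve in $\B$ along which $F_D$ vanishes, and our arguments do not show that the points $\lambda(f)$ avoid this curve. For $D>1$ in the class $D_0=1$, Lemma \ref{lem:L}(3) shows that $\ell=0$ is always a zero. This is why that class is absent from Theorem \ref{thm:density}.

\begin{thebibliography}{99}
\bibitem{BC} J. Bella\"iche and G. Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque 324 (2009).
\bibitem{Coh} H. Cohen, \emph{Sums involving the values at negative integers of $L$-functions of quadratic characters}, Math. Ann. 217 (1975), 271--285.
\bibitem{CL} H. Cohen and H. W. Lenstra, \emph{Heuristics on class groups of number fields}, Lecture Notes in Math. 1068 (1984), 33--62.
\bibitem{DDMS} J. Dixon, M. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.
\bibitem{DPS} G. Dospinescu, V. Pa\v sk\=unas and B. Schraen, \emph{Infinitesimal characters in arithmetic families of automorphic forms}, arXiv:2012.01041.
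\bibitem{Flach} M. Flach, \emph{On the cyclotomic main conjecture for the prime 2}, J. Reine Angew. Math. 661 (2011), 1--36.
\bibitem{FPR} J.-M. Fontaine and B. Perrin-Riou, \emph{Autour des conjectures de Bloch et Kato}, Proc. Sympos. Pure Math. 55, Part 1 (1994), 599--706.
\bibitem{FH} S. Friedberg and J. Hoffstein, \emph{Nonvanishing theorems for automorphic $L$-functions on $\mathrm{GL}(2)$}, Ann. of Math. 142 (1995), 385--423.
\bibitem{GN} T. Gee and J. Newton, \emph{Patching and the completed homology of locally symmetric spaces}, J. Inst. Math. Jussieu 21 (2022), 395--458.
\bibitem{Jin} S. Jin, \emph{Zagier's central period conjecture and determination of eigenforms by fixed quadratic twists}, arXiv:2612.28377.
\bibitem{KLNNX} J. Kayath, C. Lane, B. Neifeld, T. Ni and H. Xue, \emph{Subspaces spanned by eigenforms with nonvanishing twisted central $L$-values}, arXiv:2407.00532.
\bibitem{Koh} W. Kohnen, \emph{Fourier coefficients of modular forms of half-integral weight}, Math. Ann. 271 (1985), 237--268.
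\bibitem{KZ} W. Kohnen and D. Zagier, \emph{Values of $L$-series of modular forms at the center of the critical strip}, Invent. Math. 64 (1981), 175--198.
\bibitem{Lam} K. Lam, \emph{Consecutive Rankin--Cohen bases, full-spark periods, and divisor-tau congruences}, arXiv:2610.10052.
\bibitem{MRT} Z. Mao, F. Rodriguez-Villegas and G. Tornar\'ia, \emph{Computation of central value of quadratic twists of modular $L$-functions}, London Math. Soc. Lecture Note Ser. 341 (2007), 273--288.
\bibitem{NS} J.-L. Nicolas and J.-P. Serre, \emph{Formes modulaires modulo 2: structure de l'alg\`ebre de Hecke}, C. R. Math. Acad. Sci. Paris 350 (2012), 449--454.
\bibitem{Rus} N. Rustom, \emph{Congruences modulo prime powers of Hecke eigenvalues in level 1}, Res. Number Theory 5 (2019); arXiv:1710.00928.
\bibitem{Sen} S. Sen, \emph{The analytic variation of $p$-adic Hodge structure}, Ann. of Math. 127 (1988), 647--661.
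\bibitem{Serre} J.-P. Serre, \emph{Divisibilit\'e de certaines fonctions arithm\'etiques}, Enseign. Math. 22 (1976), 227--260.
\bibitem{Shi} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. 97 (1973), 440--481.
\bibitem{Smith} A. Smith, \emph{The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families II}, arXiv:2207.05143.
\bibitem{TYZ} Y. Tian, X. Yuan and S.-W. Zhang, \emph{Genus periods, genus points and congruent number problem}, Asian J. Math. 21 (2017), 721--774.
\bibitem{Wang} W. Wang, \emph{Modular $L$-functions and Chebyshev systems}, arXiv:2611.02933.
\bibitem{Xue} H. Xue, \emph{Proportion of Hecke eigenforms with nonzero central $L$-values II}, arXiv:2612.44072.
\end{thebibliography}

\end{document}
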